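# A short proof that tiling is not determined by the Fourier zero set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev constructed a small perturbation $\Lambda$ of the integers and two integrable functions whose Fourier transforms have the same zeros, such that only one of the two functions tiles $\mathbb R$ with $\Lambda$. We give a short, self-contained proof of the full theorem. Up to a shift, our set is the solution set of $\cos\pi x=v(x)$ for a band-limited function $v$. The Fourier series of the sawtooth function then replaces the infinite-dimensional fixed point argument. The failure of spectral synthesis, which the original proof quotes, is also proved here.

## 1. Introduction

Let $f\in L^1(\mathbb R)$, let $\Lambda\subset\mathbb R$ be discrete, and put $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. We say that $f+\Lambda$ is a *tiling at level $w$* if
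$$(f*\delta_\Lambda)(x)=\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{a.e.},$$
with absolute convergence a.e. We write $\hat f(t)=\int f(x)e^{-2\pi itx}\,dx$.

**Known results.** Suppose that $\Lambda$ has bounded density, that is, boundedly many points in each unit interval. Kolountzakis and Lev [4] proved that if $f+\Lambda$ is a tiling, then
$$\hat f=0\quad\text{on }\operatorname{supp}(\hat\delta_\Lambda)\setminus\{0\}.\tag{1}$$
Conversely, (1) implies tiling when $\hat\delta_\Lambda$ is a locally finite measure [5, Theorem 2.2]. Lev [6] showed that for general $\Lambda$ no condition on the zeros of $\hat f$ characterizes tiling.

**Theorem (Lev).** *Let $0<\varepsilon<\frac12$. There is a set $\Lambda=\{\lambda_n\}_{n\in\mathbb Z}$, with $|\lambda_n-n|\le\varepsilon$ for all $n$, that has the following property. For every $w\in\mathbb R$ there are real-valued $f,g\in L^1(\mathbb R)$ such that $\hat f$ and $\hat g$ have the same zeros, $f+\Lambda$ is a tiling at level $w$, and $g+\Lambda$ is not a tiling at any level. If $w>0$, then $f$ and $g$ can be chosen everywhere positive.*

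In particular, $g$ satisfies (1) but does not tile.

To my knowledge, the only previous proof is the one in [6]. It quotes Malliavin's theorem [8] on the failure of spectral synthesis. Its main work is to realize Malliavin's pseudomeasure as part of $\hat\delta_\Lambda$. This is done by adapting Kargaev's implicit function method [2, 4], which means solving a nonlinear equation in a Banach space of pseudomeasures through a series of six lemmas.

**What is new.** The contribution of this paper is a simpler proof.

1. There is no equation in a Banach space to solve. The translation set is written down directly, and its low frequencies depend *exactly linearly* on the data (Lemma 1).
2. The functions $f$ and $g$ are series of translates of two Schwartz functions. The tiling identity and positivity are checked term by term. We need neither a convolution theorem for pseudomeasures nor spectral synthesis for smooth functions.
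3. Malliavin's theorem is not assumed. The form we need (Lemma 2) is proved from an explicit lacunary series, so the whole proof uses only basic Fourier analysis.

As a by-product, our set satisfies $\sum|\lambda_n-n|^p<\infty$ for every $p>2$, which is impossible for $p=2$ (Section 5). We do not reprove the auxiliary results of [6] on prescribing $\hat\delta_\Lambda$, or its addendum. The theorem does not need them.

**Credit for ideas.** The link with spectral synthesis is Lev's, as is the idea of adding a low-frequency majorant to obtain positivity. Encoding a band-limited signal by its crossings with a sinusoid is classical in signal processing; see Bar-David [1], and Logan [7] for trains of unit impulses with a prescribed low-frequency part. Olevskii and Ulanovskii [9] used such crossings, with $v$ a trigonometric sum, to construct crystalline measures. Lemma 2 and the last step of its proof are due to Malliavin [8]. The first two steps are a version of the classical lacunary constructions; compare [3], [10] and [11, Chapter 7].

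**Conventions.** The *spectrum* of a bounded function is the support of its distributional Fourier transform. We use two standard facts.

- If two bounded functions have compact spectra, then the spectrum of their product lies in the sum of their spectra.
- If $h$ is a Schwartz function and $U$ is bounded, then $\widehat{h*U}=\hat h\,\hat U$. Hence $h*U=0$ if the two spectra are disjoint, and $h*U\ne0$ if $U\ne0$ and $\hat h$ has no zero on the spectrum of $U$.

## 2. The translation set

**Lemma 1.** *Let $0<\varepsilon<\frac12$. Let $v$ be a real $C^1$ function with spectrum in $[-0.1,0.1]$, and suppose that $\sup|v|$ and $\sup|v'|$ are sufficiently small. Put*
$$\Gamma=\{x\in\mathbb R:\cos\pi x=v(x)\},\qquad V(x)=v(x)\sin\pi x.$$
*Then $\Gamma=\{\gamma_n\}_{n\in\mathbb Z}$ with $|\gamma_n-n-\frac12|\le\varepsilon$. For every Schwartz function $h$ with spectrum in $[-0.7,0.7]$,*
$$h*\delta_\Gamma=\int h+\frac2\pi\,h'*V.\tag{2}$$

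*Proof.* Let $\theta=\frac1\pi\arccos v$. The smallness we require is that $|\theta-\frac12|\le\varepsilon$ and $|\theta'|\le\frac12$.

A point $x$ lies in $\Gamma$ exactly when $x-\theta(x)$ or $x+\theta(x)$ is an even integer. Both functions are increasing bijections of $\mathbb R$. They take the value $2m$ at points $\gamma_{2m}$ and $\gamma_{2m-1}$, which lie within $\varepsilon$ of $2m+\frac12$ and $2m-\frac12$ respectively. This proves the first assertion. It also shows that $\delta_\Gamma$ is the distributional derivative of
$$N(x)=\Big\lfloor\frac{x-\theta(x)}2\Big\rfloor+\Big\lfloor\frac{x+\theta(x)}2\Big\rfloor .$$

Recall the sawtooth expansion
$$\lfloor y\rfloor=y-\frac12+\sum_{k\ge1}\frac{\sin2\pi ky}{\pi k}\qquad(y\notin\mathbb Z),$$
in which the series has uniformly bounded partial sums. For $x\notin\Gamma$ it gives
$$N(x)=x-1+\sum_{k\ge1}\frac2{\pi k}\cos(\pi k\theta(x))\,\sin\pi kx.\tag{3}$$
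By dominated convergence, we may compute $h*\delta_\Gamma=h'*N$ term by term. The term $x-1$ contributes $\int h$, and the term $k=1$ contributes $\frac2\pi h'*V$.

Now $\cos\pi k\theta$ is a polynomial of degree $k$ in $\cos\pi\theta=v$, namely the Chebyshev polynomial. Its spectrum therefore lies in $[-0.1k,0.1k]$. Since $\sin\pi kx$ has spectrum $\{\pm k/2\}$, the $k$-th term of (3) has spectrum in $\{|t|\ge0.4k\}$. For $k\ge2$ this set misses the spectrum of $h'$, so these terms contribute nothing. ∎

## 3. Proof of the theorem

We use the following lemma, which is proved in Section 4.

**Lemma 2 (Malliavin).** *There are real sequences $a\in\ell^1(\mathbb Z)$ and $s\in\ell^\infty(\mathbb Z)$ with $a*s\ne0$ and $a*a*s=0$.*

**The set.** The Fejér kernel $K(x)=\big(\frac{\sin\pi x}{\pi x}\big)^2$ has spectrum $[-1,1]$. It equals $1$ at $0$ and vanishes at the other integers. Put
$$v(x)=\sum_n s_nK\Big(\frac x{10}-n\Big).$$
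Both $K$ and $K'$ are $O((1+x^2)^{-1})$, so this series and its derivative converge boundedly and locally uniformly. Hence $v$ and $v'$ are bounded and continuous, and $v$ has spectrum in $[-0.1,0.1]$.

After multiplying $s$ by a small positive constant, we may apply Lemma 1. We take $\Lambda=\Gamma-\frac12$. Translating the set does not affect tiling, so we work with $\Gamma$.

For bounded functions $F$ define
$$(AF)(x)=\sum_n a_nF(x-10n).$$
Applying $A$ to $v$ replaces $s$ by $a*s$ in its defining series. Thus $A^2v=0$, while $(Av)(10n)=(a*s)_n$ shows that the continuous function $Av$ is nonzero. Since $\sin\pi x$ is $10$-periodic, $A^jV=(A^jv)\sin\pi x$. Therefore
$$AV\ne0,\qquad A^2V=0.\tag{4}$$
Both $V$ and $AV$ have spectrum in $E=\{0.4\le|t|\le0.6\}$.

**The functions.** Fix a Schwartz function $q>0$ such that $\hat q(t)\ne0$ exactly when $|t|<0.2$. For example, let $\psi$ be smooth, even, positive on $(-0.1,0.1)$ and zero elsewhere, and take $q=\hat\psi^{\,2}*e^{-\pi x^2}$. Then $\hat q=(\psi*\psi)e^{-\pi t^2}$.

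Choose a summable sequence $b$ with $b_n>|a_n|+|(a*a)_n|$ for all $n$, and put
$$h(x)=q(x)\cos\pi x,\qquad P(x)=\sum_n b_n\,q(x-10n).$$
Then $\hat h(t)\ne0$ exactly when $0.3<|t|<0.7$. Also $P\in L^1(\mathbb R)$, and $\hat P(t)=0$ for $|t|\ge0.2$.

If $w\ne0$, let $\kappa=w/\int P$ and define
$$f=\kappa\,(P+A^2h),\qquad g=\kappa\,(P+Ah).$$
If $w=0$, let $\kappa=1$ and omit the term $P$ from both formulas. In either case $f$ and $g$ are real and integrable.

**Positivity.** Since $|h|\le q$ and $q>0$, the choice of $b$ gives $|Ah|<P$ and $|A^2h|<P$ everywhere. So $f,g>0$ when $w>0$.

**Zeros.** We have $\widehat{A^jh}=\alpha^j\hat h$, where $\alpha(t)=\sum_n a_ne^{-20\pi int}$. For $|t|<0.2$ this gives $\hat f=\hat g$. For $|t|\ge0.2$ it gives $\hat f=\kappa\alpha^2\hat h$ and $\hat g=\kappa\alpha\hat h$. So $\hat f$ and $\hat g$ have the same zeros.

**Tiling.** The spectrum of $q$ misses $E$, and $\int h=0$. Hence (2) gives
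$$q*\delta_\Gamma=\int q,\qquad h*\delta_\Gamma=\frac2\pi\,h'*V.$$
Summing translates of these identities, we obtain
$$P*\delta_\Gamma=\int P,\qquad (A^jh)*\delta_\Gamma=\frac2\pi\,h'*A^jV\quad(j=1,2).$$
All the series converge absolutely at every point, because the one for $P$ has positive terms and dominates the others. By (4),
$$f*\delta_\Gamma=w,\qquad g*\delta_\Gamma=w+\frac{2\kappa}\pi\,h'*AV.$$
So $f$ tiles at level $w$.

The function $h'*AV$ is nonzero, since $AV\ne0$ and $\widehat{h'}(t)=2\pi it\,\hat h(t)$ has no zero on $E$. Its spectrum lies in $E$, which does not contain $0$, so it is not a.e. constant. Thus $g$ does not tile at any level. ∎

## 4. Proof of Lemma 2

For a continuous $1$-periodic function $F$, let $\hat F(n)$ denote its Fourier coefficients and put $\|F\|=\sup_n|\hat F(n)|$. Note that $\|F\|\le\sup|F|$. We first find a real function $\varphi$, with summable Fourier coefficients, such that $\|e^{iu\varphi}\|$ decays rapidly as $|u|\to\infty$.

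**Step 1: one cosine.** For real $y$, let $F_y(t)=e^{iy\cos2\pi t}$. If $y\ne0$, then $F_y$ is even and nonconstant, so it has at least two nonzero Fourier coefficients. Since $\sum_n|\hat F_y(n)|^2=1$, it follows that $\|F_y\|<1$. As $\|F_y\|$ is continuous in $y$, there is $\rho\in[\frac12,1)$ such that
$$\|F_y\|\le\rho\qquad\text{for }\tfrac14\le|y|\le1.\tag{5}$$

Next, for every continuous $1$-periodic $G$ and every integer $M\ge1$,
$$\|F_y(t)\,G(2Mt)\|\le\Big(\|F_y\|+\frac{2|y|}{\sqrt M}\Big)\|G\|.\tag{6}$$
Indeed, the $n$-th coefficient of the product is $\sum_j\hat F_y(n-2Mj)\hat G(j)$. At most one of the indices $n-2Mj$ lies in $(-M,M)$, and it contributes at most $\|F_y\|\|G\|$. For the other indices, Cauchy–Schwarz and Parseval give
$$\sum_{|l|\ge M}|\hat F_y(l)|\le\Big(\sum_{|l|\ge M}\frac1{l^2}\Big)^{1/2}\frac{\|F_y'\|_{L^2[0,1]}}{2\pi}\le\frac{2|y|}{\sqrt M}.$$

**Step 2: a lacunary sum.** For $k\ge1$ let
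$$\varphi_k(t)=\sum_{j\ge k}\frac{\cos(2\pi\,2^{j^2-k^2}t)}{j^2}.$$
Then $\varphi_k(t)=k^{-2}\cos2\pi t+\varphi_{k+1}(2\cdot4^kt)$. So (6) with $M=4^k$ gives, for real $u$,
$$\|e^{iu\varphi_k}\|\le\big(\|F_{u/k^2}\|+2^{1-k}|u|\big)\,\|e^{iu\varphi_{k+1}}\|.$$

Let $|u|\ge1$ and $m=\lfloor\sqrt{|u|}\rfloor$. The factor in parentheses is always at most $1+2^{2-k}|u|$. For $m<k\le2m$ we have $\frac14\le|u|/k^2\le1$, so by (5) and $\rho\ge\frac12$ the factor is at most $\rho\,(1+2^{2-k}|u|)$.

Apply the inequality for $k=1,\dots,2m$. Using $\|e^{iu\varphi_{2m+1}}\|\le1$ and the bound $1+x\le(1+x^{1/3})^3\le\exp(3x^{1/3})$ for $x\ge0$, we get
$$\|e^{iu\varphi_1}\|\le\rho^m\prod_{k\ge1}\big(1+2^{2-k}|u|\big)\le\rho^{\sqrt{|u|}-1}\exp\big(C|u|^{1/3}\big),\tag{7}$$
where $C$ is an absolute constant. Hence $\|e^{iu\varphi_1}\|$ decays faster than any power of $|u|$.

**Step 3: integration by parts.** The function $\Phi(u)=\int_0^1e^{iu\varphi_1(t)}dt$ is continuous, is integrable by (7), and satisfies $\Phi(0)=1$. By uniqueness of the Fourier transform, there is $\xi\in\mathbb R$ with $\int\Phi(u)e^{-iu\xi}du\ne0$.

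Put $\varphi=\varphi_1-\xi$. Let $a$ and $c_u$ be the sequences of Fourier coefficients of $\varphi$ and $e^{iu\varphi}$ respectively. Then $a$ is real and summable, and $\partial_uc_u=i\,a*c_u$ in each coordinate. By (7), the coordinatewise integrals
$$r=\int_{\mathbb R}c_u\,du,\qquad s=-i\int_{\mathbb R}u\,c_u\,du$$
define bounded sequences. By the choice of $\xi$, we have $r_0\ne0$. Fubini's theorem and integration by parts, both justified by (7), give
$$a*s=-\int_{\mathbb R}u\,\partial_uc_u\,du=r,\qquad a*r=-i\int_{\mathbb R}\partial_uc_u\,du=0.$$
Thus $a*s\ne0$ and $a*a*s=0$. Since $a$ is real, either the real or the imaginary part of $s$ has the same two properties. ∎

This completes the proof of the theorem.

## 5. Two remarks

**The size of the perturbation.** Our set satisfies $\sum_n|\lambda_n-n|^p<\infty$ for every $p>2$. Since $\|c_u\|_{\ell^2}=1$, we have $\|c_u\|_{\ell^p}\le\|c_u\|_{\ell^\infty}^{1-2/p}$. So $s\in\ell^p$ by (7) and Minkowski's inequality. As $\sum_nK(x-n)=1$, Jensen's inequality gives
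$$|v(x)|^p\le\sum_n|s_n|^pK\Big(\frac x{10}-n\Big).$$
Summing over $x\in\Gamma$ shows that $\sum_n|v(\gamma_n)|^p<\infty$. Finally, $|v(\gamma_n)|=|\sin\pi(\lambda_n-n)|\ge2|\lambda_n-n|$.

No set as in the theorem can satisfy $\sum_n|\lambda_n-n|^2<\infty$. Suppose one did, and let $\eta$ be smooth and supported in $[-R,R]$. Cauchy–Schwarz, the Sobolev inequality on unit intervals and Plancherel's theorem give
$$\sum_n|\hat\eta(\lambda_n)-\hat\eta(n)|\le C\Big(\sum_n\sup_{|x-n|\le1/2}|(\hat\eta)'(x)|^2\Big)^{1/2}\le C'\big(\|(\hat\eta)'\|_2+\|(\hat\eta)''\|_2\big)\le C_R\|\eta\|_2 .$$
So $\hat\delta_\Lambda-\hat\delta_{\mathbb Z}$ is locally in $L^2$. Since $\hat\delta_{\mathbb Z}=\delta_{\mathbb Z}$, the distribution $\hat\delta_\Lambda$ is a locally finite measure. By the two results quoted in Section 1, condition (1) would then characterize tiling, a contradiction.

**Non-synthesis cannot be avoided.** Take $w=0$ in the theorem. For a suitable test function $\eta$, convolution with $f$ annihilates the bounded function $\eta*\delta_\Lambda$, while convolution with $g$ does not. So $f$ and $g$ generate different closed ideals of $L^1(\mathbb R)$ with the same zero set. This is Malliavin's theorem for $\mathbb R$, so every proof of Lev's theorem must either quote it or prove it.

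## References

1. I. Bar-David, *An implicit sampling theorem for bounded bandlimited functions*, Information and Control **24** (1974), 36–44.
2. P. P. Kargaev, *The Fourier transform of the characteristic function of a set, vanishing on an interval* (Russian), Mat. Sb. **117** (1982), 397–411.
3. R. Kaufman, *Gap series and an example to Malliavin's theorem*, Pacific J. Math. **28** (1969), 117–119.
4. M. N. Kolountzakis and N. Lev, *On non-periodic tilings of the real line by a function*, Int. Math. Res. Not. **2016**, 4588–4601; arXiv:1505.06833.
5. M. N. Kolountzakis and N. Lev, *Tiling by translates of a function: results and open problems*, Discrete Analysis 2021:12; arXiv:2009.09410.
6. N. Lev, *An example concerning Fourier analytic criteria for translational tiling*, Rev. Mat. Iberoam. **38** (2022), 1975–1991; arXiv:2007.09930.
7. B. F. Logan, *Click modulation*, AT&T Bell Laboratories Tech. J. **63** (1984), 401–423.
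8. P. Malliavin, *Impossibilité de la synthèse spectrale sur les groupes abéliens non compacts*, Publ. Math. IHÉS **2** (1959), 61–68.
9. A. Olevskii and A. Ulanovskii, *A simple crystalline measure*, arXiv:2006.12037.
10. I. Richards, *On Malliavin's counterexample to spectral synthesis*, Bull. Amer. Math. Soc. **72** (1966), 698–700.
11. W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.
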